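# Semidefinite projection onto orthogonal frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palmer, Bommes and Solomon compute the orthogonal frame nearest to a ternary quartic by semidefinite relaxation. They conjectured that this is exact in two settings. For weighted (odeco) frames and inputs that are sums of squares, we disprove the conjecture: for every rotation invariant inner product, the relaxation has a gap on an open set of such inputs. For unweighted (octahedral) frames, we prove exactness for all orthotropic inputs, at any distance from the set of frames. This gives a closed description of the fourth-order texture coefficients of orthotropic aggregates of cubic crystals. Both results rest on one sum of squares identity, built from the minors of a Hermitian quaternionic matrix. The octahedral conjecture for general inputs is not settled here.

**Keywords:** Frame fields; odeco tensors; quaternions; semidefinite relaxation; orbitope; texture hull.

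**AMS Subject Classification:** 90C22, 15A69, 52A15, 74E15

## 1. Introduction

In this paper we consider triples of mutually orthogonal lines in $\mathbb R^3$. They describe the orientation of a cubic crystal and the local directions of a hexahedral mesh. An orthonormal basis $(e_1,e_2,e_3)$ represents such a triple only up to signs and order. The tensor $\sum_i e_i^{\otimes4}$ removes this ambiguity, and these tensors form the *octahedral variety*. Allowing real weights, $\sum_i\lambda_ie_i^{\otimes4}$, gives the cone of *orthogonally decomposable* (odeco) tensors.

A basic step in computing frame fields is to project a given tensor onto one of these sets. Ref. [8] replaces this non-convex problem by a semidefinite program. On the basis of numerical experiments, its authors conjecture the following.

- **(A)** The relaxation is exact for the octahedral variety.
- **(B)** The relaxation is exact for the odeco cone when the input is a generic sum of squares.

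Statement (B) is paraphrased from memory. Our theorem on it does not depend on the choice of invariant norm, of quadratic equations, or of the meaning of "generic".

The **main contributions** of the paper are a disproof of (B), a proof of (A) for all orthotropic inputs, and an explicit description of the corresponding convex hull.

The quadratic equations of odeco tensors come from Refs. [10, 2], and the tensor description of octahedral frames from Ref. [3]. Exactness is known near the octahedral variety, by the local stability theorem of Ref. [4]; see also Ref. [5]. That argument gives no information far from the variety.

Statement (A) says that an orbitope [11] equals its first theta body [7]. For $SO(3)$ itself, the convex hull is described by unit quaternions [11, 12]. For cubic frames it is known in materials science as a texture hull, and its orthotropic part is computed numerically in microstructure design [1]. Bounds on texture coefficients are studied in Ref. [9]. We know of no earlier closed description of the orthotropic hull. Our counterexample uses the standard technique of averaging a semidefinite program over its symmetry group [6].

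The results are stated in Sec. 2. The sum of squares identity is proved in Sec. 3. It is applied to the octahedral variety in Sec. 4 and to the odeco cone in Sec. 5.

## 2. Discussion of the main results

### 2.1 Preliminary on quartic tensors

Let $\mathcal S$ be the 15-dimensional space of real symmetric tensors $T=(T_{abcd})$ on $\mathbb R^3$. We identify $T$ with the quartic $T(x,x,x,x)$, and also view it as an operator on symmetric matrices. We write

$$(T^2)_{abcd}=\sum_{k,l}T_{abkl}T_{klcd},\qquad A(T)_{ab}=\sum_kT_{abkk},\qquad \tau(T)=\operatorname{Tr}A(T).$$

The Frobenius norm is denoted by $|\cdot|$. As $(e_i)$ ranges over orthonormal bases, set

$$\mathcal F=\Big\{\sum_ie_i^{\otimes4}\Big\},\qquad \mathcal O=\Big\{\sum_i\lambda_ie_i^{\otimes4}:\lambda\in\mathbb R^3\Big\}.$$

The set $\mathcal F$ lies in the 9-dimensional affine space $\mathcal A=\{T:A(T)=\mathrm{Id}\}$, and its points satisfy $T^2=T$.

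**Convention.** From now on, $(a,b,c)$ is a cyclic permutation of $(1,2,3)$. An unmarked sum runs over the three such permutations.

For $T\in\mathcal A$ we use the affine coordinates

$$\beta_a=T_{bbcc},\qquad t_{kl}=T_{kkkl}\ \ (k\ne l),$$

and we put $s_a=\frac12(3T_{aaaa}-1)$. The condition $A(T)=\mathrm{Id}$ gives

$$T_{aaaa}=1-\beta_b-\beta_c,\qquad T_{abcc}=-t_{ab}-t_{ba},\qquad 3\beta_a=1+s_a-s_b-s_c. \tag{1}$$

A tensor is *orthotropic* if it is invariant under the half-turns about three orthogonal axes, which we take as the coordinate axes. For $T\in\mathcal A$ this means that all $t_{kl}$ vanish, so that $T$ is determined by $s=(s_1,s_2,s_3)$.

### 2.2 The two relaxations

A *pseudo-expectation* on an affine space is a linear functional $\mathbb E$ on polynomials of degree at most two such that $\mathbb E1=1$ and $\mathbb E\ell^2\ge0$ for every affine function $\ell$. Equivalently, it is a normalised positive semidefinite moment matrix.

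Let $\|\cdot\|$ come from a rotation invariant inner product $\langle\cdot,\cdot\rangle$ on $\mathcal S$. Given an input $f$, both relaxations minimise $\mathbb E\|T-f\|^2$.

- In the *octahedral relaxation*, $f\in\mathcal A$, and $\mathbb E$ is a pseudo-expectation on $\mathcal A$ with $\mathbb E(T^2-T)=0$.
- In the *odeco relaxation*, $f\in\mathcal S$, and $\mathbb E$ is a pseudo-expectation on $\mathcal S$ that annihilates every quadratic form vanishing on $\mathcal O$.

A relaxation is *exact at $f$* if its value equals the squared distance from $f$ to $\mathcal F$, respectively $\mathcal O$.

**Remark 2.1 (Comparison with Ref. [8]).** That paper uses 27 independent quadrics for $\mathcal O$, and their restrictions to $\mathcal A$ for $\mathcal F$. By Prop. A.1 these quadrics span all quadratic forms vanishing on $\mathcal O$. Among them are the entries of $T^2-\big(\sum_kT_{ijlk}A(T)_{km}\big)_{ijlm}$, which restrict to $T^2-T$ on $\mathcal A$. Both theorems below therefore apply to the programs of Ref. [8].

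### 2.3 Failure of exactness for odeco frames

**Theorem 2.2.** *For every rotation invariant inner product on $\mathcal S$, there is a non-empty open set of sums of squares at which the odeco relaxation is not exact. For the Frobenius product and the $L^2(\mathbb S^2)$ product, exactness fails on a neighbourhood of*

$$x_1^2x_2^2+x_2^2x_3^2+x_3^2x_1^2 .$$

Since the gap occurs on an open set, no genericity assumption removes it. Thus (B) is false.

### 2.4 Exactness and the orthotropic hull

Let $\mathcal R=\{\mathbb ET\}$, where $\mathbb E$ ranges over the feasible points of the octahedral relaxation. Clearly $\operatorname{conv}\mathcal F\subset\mathcal R$.

Let $\mathcal K$ be the set of $s\in[0,\infty)^3$ satisfying the following inequalities, where $d_a=\sqrt{s_a}$ and $\beta_a$ is given by Eq. (1):

$$d_a\le d_b+d_c, \tag{2}$$

$$\beta_a\ge0, \tag{3}$$

$$d_1+d_2+d_3\ge1, \tag{4}$$

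$$2d_a+6\beta_a\ge1. \tag{5}$$

**Theorem 2.3.** *We have*

$$s(\mathcal R)=\operatorname{conv}s(\mathcal F)=\mathcal K.$$

*Consequently, the octahedral relaxation is exact at every orthotropic $f\in\mathcal A$.*

A texture of a cubic polycrystal is a probability measure on $\mathcal F$. Averaging it over the coordinate half-turns does not change the mean of $s$. Hence Eqs. (2)–(5) are necessary and sufficient for an orthotropic tensor in $\mathcal A$ to be the mean of an orthotropic texture.

## 3. A sum of squares identity

For polynomials on $\mathcal A$, we write $p\equiv q$ if $p-q$ is a linear combination, with constant coefficients, of the entries of $T^2-T$.

### 3.1 A quaternionic matrix

Set

$$P_a=2-3\beta_a-2\beta_b-2\beta_c=s_b+s_c+\tfrac13(s_a-1).$$

Define a Hermitian quaternionic $3\times3$ matrix $H$, affine in $T$, by $H_{aa}=2s_a$ and

$$H_{23}=P_1-2(t_{31}\mathbf j+t_{21}\mathbf k),\quad H_{31}=P_2-2(t_{12}\mathbf k+t_{32}\mathbf i),\quad H_{12}=P_3-2(t_{23}\mathbf i+t_{13}\mathbf j).$$

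A Hermitian matrix of rank one satisfies $H_{bb}H_{cc}=|H_{bc}|^2$ and $\operatorname{Re}(H_{bc}H_{ca})=H_{cc}\operatorname{Re}H_{ab}$. For our matrix, these six relations follow linearly from $T^2=T$.

**Proposition 3.1.** *Let $X_c=t_{ab}t_{ba}$ and $Y_a=t_{ba}^2+t_{ca}^2$. Then*

$$4s_bs_c-P_a^2\equiv4Y_a,\qquad P_aP_b-2s_cP_c\equiv4X_c. \tag{6}$$

*Proof.* By Eq. (1), the entries $abab$ and $aabb$ of $T^2-T$ give

$$2(Y_1+Y_2+Y_3)+4X_a+4X_b+2X_c\equiv\beta_c-2\beta_c^2,$$

$$2Y_c+2X_a+2X_b-2X_c\equiv\beta_c-2\beta_c^2-\beta_c(\beta_a+\beta_b)+\beta_a\beta_b .$$

This linear system in $(X,Y)$ is non-singular. Indeed, in the homogeneous system the second equation gives $\sum Y_a=-\sum X_a$. The first then gives $X_a+X_b=0$ for all pairs, so $X=Y=0$.

Substitution shows that the solution is

$$4X_c\equiv\beta_1\beta_2+\beta_2\beta_3+\beta_3\beta_1+4\beta_c^2-2\beta_c,$$

$$4Y_a\equiv(2-3\beta_a)(\beta_b+\beta_c)-4\beta_b^2-4\beta_c^2+\beta_b\beta_c .$$

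Since $2s_a=2-3\beta_b-3\beta_c$, these right-hand sides are the expansions of $P_aP_b-2s_cP_c$ and $4s_bs_c-P_a^2$. ∎

### 3.2 The identity

**Proposition 3.2.** *Let $\delta_a\in[0,\frac12]$ with $\sum\delta_a=1$, and put $y_a=s_a-\delta_a^2$. There is a positive semidefinite quadratic form $W_\delta$ such that*

$$\frac83\Big(\sum\delta_b\delta_cs_a-\delta_1\delta_2\delta_3\Big)\equiv4\sum(\delta_at_{ba}-\delta_bt_{ab})^2+\frac19W_\delta(y). \tag{7}$$

*With $w_a=1-2\delta_a$, its matrix is*

$$(W_\delta)_{aa}=4+w_a+w_a^2-3w_bw_c,\qquad (W_\delta)_{bc}=-3+7w_a+w_bw_c. \tag{8}$$

*Proof.* Define

$$G(s)=\sum\delta_a^2(4s_bs_c-P_a^2)-2\sum\delta_a\delta_b(P_aP_b-2s_cP_c).$$

By Eq. (6), $G\equiv4\sum(\delta_at_{ba}-\delta_bt_{ab})^2$. Inserting the value of $P_a$ and using $\sum\delta_a=1$, we obtain

$$G(s)=4\sum\delta_as_bs_c+\frac43\sum\delta_b\delta_c(s_a^2-s_a)-L(s)^2,$$

where $L(s)=\sum(1-\frac23\delta_a)s_a-\frac13$. We expand $G$ at the point $s^*=(\delta_1^2,\delta_2^2,\delta_3^2)$.

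**The constant term.** Write $\sigma=\sum\delta_a\delta_b$ and $\Pi=\delta_1\delta_2\delta_3$. Then $\sum\delta_a^2=1-2\sigma$ and $\sum\delta_a^3=1-3\sigma+3\Pi$. Hence $L(s^*)=-2\Pi$, and

$$G(s^*)=4\Pi\sigma+\tfrac43\Pi(3\Pi-3\sigma)-4\Pi^2=0.$$

**The linear term.** We compute

$$\partial_aG(s^*)=4\delta_b\delta_c(1-\delta_a)+\tfrac43\delta_b\delta_c(2\delta_a^2-1)+4\Pi(1-\tfrac23\delta_a)=\tfrac83\delta_b\delta_c .$$

So $\nabla G(s^*)\cdot y$ is the left-hand side of Eq. (7).

**The quadratic term.** We have $w_a\ge0$, $\sum w_a=1$ and $4\delta_b\delta_c=w_a+w_bw_c$. The quadratic part of $G$ is therefore $-W_\delta/9$, with

$$W_\delta(y)=\Big(\sum(2+w_a)y_a\Big)^2-3\sum(w_a+w_bw_c)y_a^2-18\sum(1-w_a)y_by_c .$$

This proves Eqs. (7) and (8).

**Positivity.** Homogenising Eq. (8) with $\sum w_a=1$ gives

$$W_\delta=\sum w_a^2U_a+\sum w_bw_cV_a,$$

where

$$U_a=6y_a^2-6y_a(y_b+y_c)+4(y_b+y_c)^2,$$

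$$V_a=5y_a^2+2y_a(y_b+y_c)+2(y_b+y_c)^2+7(y_b-y_c)^2.$$

Both forms are positive semidefinite. ∎

The choice $\delta_a=\frac13$ gives a stability estimate, needed in Sec. 5. For $z\in\mathbb R^3$, let $z_\perp$ be its component orthogonal to $(1,1,1)$.

**Corollary 3.3.** *Let $(e_i)$ be an orthonormal basis. Put $h_i=\sum_{k=1}^3(e_i)_k^4$ and $u=h_1+h_2+h_3-\frac{11}9$. Then*

$$0\le u\le\tfrac{16}9,\qquad |h_\perp|^2\le\tfrac8{21}u .$$

*Proof.* Transposing the orthogonal matrix of the basis gives a frame with $T_{iiii}=h_i$. Apply Eq. (7) to this frame with $\delta_a=\frac13$. Then $y_i=\frac32(h_i-\frac{11}{27})$.

The matrix (8) has diagonal entries $\frac{37}9$ and off-diagonal entries $-\frac59$. Its eigenvalues are $3$ on $(1,1,1)$ and $\frac{14}3$ on the orthogonal plane. Hence

$$\tfrac8{27}(y_1+y_2+y_3)\ge\tfrac{14}{27}|y_\perp|^2.$$

This is the second inequality, and it implies $u\ge0$. The upper bound on $u$ follows from $h_i\le1$. ∎

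## 4. The octahedral relaxation

In this section we prove Th. 2.3.

### 4.1 Necessity of the inequalities

**Lemma 4.1.** *It holds that $s(\mathcal R)\subset\mathcal K$.*

*Proof.* Let $\mathbb E$ be feasible. We evaluate $s$, $d$ and $\beta$ at $\bar T=\mathbb ET$.

**Eqs. (2) and (3).** For a symmetric matrix $B$ we have $B:\bar TB=\mathbb E|TB|^2\ge0$. In particular $\beta_a=\bar T_{bcbc}\ge0$.

Let $E_a$ be the projection onto the $a$-th coordinate axis, and put $B_a=E_a-\frac13\mathrm{Id}$. Then $B_a:\bar TB_a=\frac23s_a$, so $s_a\ge0$. Since $B_1+B_2+B_3=0$, Eq. (2) is the triangle inequality for the seminorm defined by $\bar T$.

**Eq. (4).** Suppose first that all $d_a>0$. By Eq. (2), the numbers $\delta_a=d_a/(d_1+d_2+d_3)$ are admissible in Prop. 3.2. Applying $\mathbb E$ to Eq. (7) gives

$$1\le\sum s_a/\delta_a=(d_1+d_2+d_3)^2.$$

In general, mix $\mathbb E$ with a small multiple of evaluation at the coordinate frame, where $s=(1,1,1)$, and pass to the limit.

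**Eq. (5).** The set $\mathcal R$ is rotation invariant. Thus Eq. (4) also holds in the basis turned by $\pi/4$ about the $a$-th axis, whose quantities we mark with primes. We have $s_a'=s_a$ and

$$\bar T'_{bbbb}+\bar T'_{cccc}=\tfrac12(\bar T_{bbbb}+\bar T_{cccc}+6\beta_a).$$

By Eq. (1), this reads $s_b'+s_c'=\frac12s_a+3\beta_a$. Therefore

$$1-d_a\le d_b'+d_c'\le\sqrt{s_a+6\beta_a}.$$

If $d_a\le1$, squaring gives Eq. (5). Otherwise Eq. (5) follows from Eq. (3). ∎

### 4.2 A family of frames

**Lemma 4.2.** *Let $\eta\in\mathbb R^3$ satisfy $\eta_a\le1$, $\sum\eta_a=1$ and $|\eta_a|\le|\eta_b|+|\eta_c|$. Then $(\eta_1^2,\eta_2^2,\eta_3^2)\in s(\mathcal F)$.*

*Proof.* Choose a real unit vector $v$ with $v_a^2=(1-\eta_a)/2$. The reflection $\mathrm{Id}-2vv^t$ has diagonal $\eta$. By the triangle inequalities, there is a diagonal unitary matrix $D$ with $\sum D_{aa}^2\eta_a=0$. The matrix

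$$N=D(\mathrm{Id}-2vv^t)D$$

is then symmetric, unitary and traceless.

Its real and imaginary parts are symmetric and commute, so $N$ has a real orthonormal eigenbasis $(e_i)$. Its eigenvalues are three unit complex numbers with sum zero. They are therefore the three cube roots of unity, up to a common phase.

Put $p_i=(e_i)_a^2$, so that $p_1+p_2+p_3=1$. Then

$$\eta_a^2=|N_{aa}|^2=\sum_ip_i^2-\sum_{i<j}p_ip_j=\frac12\Big(3\sum_ip_i^2-1\Big),$$

which is the coordinate $s_a$ of the frame $(e_i)$. ∎

In particular, up to permutations, the following vectors $d=(\sqrt{s_a})_a$ are attained by frames:

- **(i)** every $d\ge0$ satisfying Eq. (2) and $d_1+d_2+d_3=1$;
- **(ii)** $d=(\theta,\frac12,\frac12+\theta)$ for $0\le\theta\le\frac12$, from $\eta=(-\theta,\frac12,\frac12+\theta)$;
- **(iii)** $d=(1,1,1)$.

### 4.3 Proof of Th. 2.3

By Lem. 4.1,

$$\operatorname{conv}s(\mathcal F)\subset s(\mathcal R)\subset\mathcal K.$$

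The set $\mathcal K$ is closed, and Eq. (3) gives $s_a\le1$. Being compact, it lies in the convex hull of its boundary. It remains to show that each boundary point $s$ belongs to $\operatorname{conv}s(\mathcal F)$.

At such a point one of Eqs. (2)–(5) is an equality. This includes the case $s_a=0$, which forces equality in Eq. (2). Up to permutation there are four cases.

**Equality in Eq. (4).** The point is of type (i).

**Equality in Eq. (2).** Say $d_3=d_1+d_2$ with $d_1\le d_2$. Eq. (4) gives $d_3\ge\frac12$, so $d_2>0$. Eq. (5) with $a=1$ factors as

$$(1-2d_2)(1+2d_1+2d_2)\ge0,$$

so $d_2\le\frac12$. Put $\lambda_-=1/(2d_3)\le1$ and $\lambda_+=1/(2d_2)\ge1$. Then $\lambda_-d$ is of type (i) and $\lambda_+d$ is of type (ii). The point $s$ lies on the segment from $\lambda_-^2s$ to $\lambda_+^2s$.

**Equality in Eq. (3).** Say $\beta_1=0$. Eq. (5) gives $s_1\ge\frac14$, so

$$\beta_2+\beta_3=\tfrac23(1-s_1)\le\tfrac12.$$

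Thus $\beta$ lies in the triangle with vertices $0$, $(0,\frac12,0)$ and $(0,0,\frac12)$. The first vertex is of type (iii). The other two are of type (ii) with $\theta=\frac12$.

**Equality in Eq. (5).** Say $2d_1+6\beta_1=1$, and put $\theta=d_1$. Eq. (3) gives $\theta\le\frac12$, and Eq. (1) gives

$$s_2+s_3=\tfrac14+(\tfrac12+\theta)^2.$$

From $|d_2-d_3|\le\theta$ we get $2d_2d_3\ge\frac12+\theta$, that is, $s_2s_3\ge\frac14(\frac12+\theta)^2$. Hence $s$ lies on the segment joining

$$\big(\theta^2,\tfrac14,(\tfrac12+\theta)^2\big)\quad\text{and}\quad\big(\theta^2,(\tfrac12+\theta)^2,\tfrac14\big).$$

Both endpoints are of type (ii).

**End of the proof.** The three sets in the theorem are therefore equal. The direction space of $\mathcal A$ is the irreducible space of harmonic quartics. On it, $\|\cdot\|$ is a multiple of the Frobenius norm, so we may use the latter.

Taking the operator trace of $T^2\equiv T$ gives $|T|^2\equiv3$. Hence

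$$\mathbb E|T-f|^2=3+|f|^2-2\,f\cdot\mathbb ET .$$

If $f$ is orthotropic, the right-hand side is an affine function of $s(\mathbb ET)$. Its minima over $\mathcal R$ and over $\mathcal F$ therefore agree. ∎

## 5. The odeco relaxation

In this section we prove Th. 2.2. Let $\Gamma$ be the group of signed permutation matrices.

### 5.1 The inputs

The space $\mathcal S$ has three inequivalent irreducible components under rotations. Every invariant inner product thus has the form

$$\|T\|^2=n_1|T|^2+n_2|A(T)|^2+\kappa\,\tau(T)^2. \tag{9}$$

We normalise so that $\|e^{\otimes4}\|=1$ for unit vectors $e$, that is, $n_1+n_2=1-\kappa$. For an orthonormal basis, the Gram matrix of the tensors $e_i^{\otimes4}$ has diagonal entries $1$ and off-diagonal entries $\kappa$. In particular $-\frac12<\kappa<1$.

Define the $\Gamma$-invariant quartic $f_\mu$ by

$$\langle f_\mu,T\rangle=\tau(T)-\mu\sum T_{aaaa}.$$

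We will assume

$$0<\mu\le1,\qquad \frac{6-\frac{38}9\mu}{3(1+2\kappa)}\ge\frac{8\mu}{21(1-\kappa)}. \tag{10}$$

This holds for all small $\mu>0$. Finally, put

$$M=\frac{(3-\frac{11}9\mu)^2}{3(1+2\kappa)} .$$

### 5.2 The distance to the odeco cone

**Lemma 5.1.** *Under Eq. (10), $\operatorname{dist}(f_\mu,\mathcal O)^2\ge\|f_\mu\|^2-M$.*

*Proof.* Fix an orthonormal basis and use the notation of Cor. 3.3. We have $\langle f_\mu,e_i^{\otimes4}\rangle=1-\mu h_i$. Inverting the Gram matrix, we find that the projection of $f_\mu$ onto the span of the $e_i^{\otimes4}$ has squared norm

$$\frac{(3-\frac{11}9\mu-\mu u)^2}{3(1+2\kappa)}+\frac{\mu^2|h_\perp|^2}{1-\kappa}.$$

By Cor. 3.3 this is at most

$$M-\mu u\left(\frac{6-\frac{38}9\mu}{3(1+2\kappa)}-\frac{8\mu}{21(1-\kappa)}\right)\le M .$$

The cone $\mathcal O$ is the union of these spans. ∎

### 5.3 A feasible point with smaller value

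Consider the $\Gamma$-invariant quadratic forms

$$Q_1(T)=|T|^2-|A(T)|^2,\qquad Q_2(T)=\sum_{a=1}^3\Big(\sum_{k,l}T_{aakl}^2-\sum_kT_{aaak}A(T)_{ak}\Big).$$

Both vanish on $\mathcal O$, by direct substitution.

Let $T$ be invariant under coordinate permutations, with

$$T_{1111}=p,\qquad T_{1122}=q,\qquad T_{1112}=m,\qquad T_{1123}=n.$$

Then $|T|^2=3p^2+18q^2+24m^2+36n^2$. The matrix $A(T)$ has diagonal entries $p+2q$ and off-diagonal entries $2m+n$. It follows that

$$Q_1=6(q^2-2pq+5n^2-4mn),\qquad Q_2=6(q^2-pq+n^2-mn). \tag{11}$$

These forms are independent. By Prop. A.1, they span the $\Gamma$-invariant quadratic forms vanishing on $\mathcal O$.

For $r>0$, let $T_r$ be the tensor with

$$p=\frac{3-r^2}2,\qquad q=1,\qquad m=\frac{1-3r^2}{2r},\qquad n=-r .$$

Eq. (11) gives $Q_1(T_r)=Q_2(T_r)=0$.

**Lemma 5.2.** *For $0<\mu\le1$, the odeco relaxation at $f_\mu$ has a feasible point of value strictly less than $\|f_\mu\|^2-M$.*

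*Proof.* For $\lambda\in\mathbb R$, define

$$\mathbb E\varphi=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\varphi(\lambda\,\gamma T_r).$$

This is a pseudo-expectation. If a quadratic form vanishes on $\mathcal O$, then so does its $\Gamma$-average. That average is a combination of $Q_1$ and $Q_2$, so it vanishes at $T_r$. Hence $\mathbb E$ is feasible.

Since $f_\mu$ is $\Gamma$-invariant, the value of $\mathbb E$ is $\|\lambda T_r-f_\mu\|^2$. For the best $\lambda$ this equals $\|f_\mu\|^2-J(r)$, where

$$J(r)=\frac{\langle f_\mu,T_r\rangle^2}{\|T_r\|^2}.$$

Put $\tau_r=\tau(T_r)=\frac32(7-r^2)$. From Eq. (9) and $Q_1(T_r)=0$ we get

$$\|T_r\|^2=\frac{1+2\kappa}3\,\tau_r^2+6(1-\kappa)\frac{(1-4r^2)^2}{r^2}.$$

Therefore, for $r$ near $\frac12$,

$$J(r)=\frac{\Big(1-\mu\,\dfrac{3-r^2}{7-r^2}\Big)^2}{\dfrac{1+2\kappa}3+\dfrac{6(1-\kappa)(1-4r^2)^2}{r^2\tau_r^2}} .$$

At $r=\frac12$ we have $J=M$. At that point the denominator has derivative zero, while the numerator has positive derivative. Hence $J(r)>M$ for $r$ slightly larger than $\frac12$. ∎

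### 5.4 Proof of Th. 2.2

Assume Eq. (10), and fix the feasible point $\mathbb E$ of Lem. 5.2. By Lem. 5.1, the inequality

$$\mathbb E\|T-f\|^2<\operatorname{dist}(f,\mathcal O)^2$$

holds at $f=f_\mu$. Both sides are continuous in $f$, and feasibility does not depend on $f$. So the relaxation is not exact on a neighbourhood of $f_\mu$.

The quartic $f_0$ is a positive multiple of $|x|^4$. For small $\mu>0$, all quartics near $f_\mu$ are therefore positive definite. By Hilbert's theorem on ternary quartics, they are sums of squares. This proves the first assertion.

Now let

$$f=2(x_1^2x_2^2+x_2^2x_3^2+x_3^2x_1^2)=|x|^4-x_1^4-x_2^4-x_3^4.$$

Exactness is unchanged by rescaling the input.

**The Frobenius product.** Here $\kappa=0$ and $f=f_1$. Eq. (10) reads $\frac{16}{27}\ge\frac8{21}$, which holds.

**The $L^2$ product.** The normalised product is nine times the spherical mean of the product of two quartics. The means of $x_1^4$, $x_1^8$ and $x_1^4x_2^4$ are $\frac15$, $\frac19$ and $\frac1{105}$, so $\kappa=\frac3{35}$.

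By $\Gamma$-invariance, $\langle f,e^{\otimes4}\rangle=\alpha-\alpha'\sum e_a^4$ for unit vectors $e$ with coordinates $e_a$. Taking $e$ on a coordinate axis gives $\alpha-\alpha'=\frac{22}{35}$. Averaging over $e$ gives $\alpha-\frac35\alpha'=\frac{18}{25}$. Thus $\alpha=\frac67$ and $\alpha'=\frac8{35}$, so $f=\frac67f_{4/15}$.

For $(\kappa,\mu)=(\frac3{35},\frac4{15})$, the left side of the second inequality in Eq. (10) exceeds $1$, and the right side is $\frac19$. ∎

## 6. Conclusion

We have shown that semidefinite projection onto odeco tensors can fail for sums of squares, even arbitrarily close to the isotropic quartic. For octahedral frames, we have proved exactness at every orthotropic input and described the corresponding hull by Eqs. (2)–(5).

Conjecture (A) remains open for inputs that are not orthotropic. By Th. 2.3, a counterexample cannot be invariant under two half-turns with perpendicular axes.

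## Appendix A. Quadrics vanishing on the odeco cone

**Proposition A.1.** *The space of quadratic forms on $\mathcal S$ vanishing on $\mathcal O$ has dimension 27. Its $\Gamma$-invariant subspace has dimension 2.*

*Proof.* Through its polar form, a quadratic form $Q$ corresponds bijectively to a symmetric polynomial $B(x,y)=Q(x^{\otimes4},y^{\otimes4})$ of bidegree $(4,4)$. The form vanishes on $\mathcal O$ exactly when $B(x,x)=0$ and $B(x,y)=0$ for $x\cdot y=0$.

The polynomial $x\cdot y$ is irreducible and changes sign, so it divides every polynomial vanishing on its real zero set. The two conditions are thus equivalent to

$$B=(x\cdot y)\,C,\qquad C\text{ symmetric of bidegree }(3,3),\qquad C(x,x)=0.$$

The equivariant map $C\mapsto C(x,x)$ sends a space of dimension 55 onto the 28-dimensional space of sextics. Its kernel has dimension 27.

Under $\Gamma$, the cubics split into absolutely irreducible modules. Two are copies of the vector representation, spanned by the $x_a^3$ and by the $x_a(x_b^2+x_c^2)$. The other two are spanned by the $x_a(x_b^2-x_c^2)$ and by $x_1x_2x_3$, and each occurs once. The invariant polynomials $C$ therefore form a space of dimension $3+1+1=5$.

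The invariant sextics form a space of dimension 3. By averaging, $C\mapsto C(x,x)$ is also onto on invariants. Its kernel there has dimension 2. ∎
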